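# Rotating regular black holes from Kiselev anisotropic fluid that satisfy the energy conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Kiselev fluid with a radially varying equation of state parameter $w(r)$ supports static regular black holes, but their standard rotating versions violate the weak energy condition. We show that this violation can be avoided at every subextremal spin. A rotating Kiselev exterior that obeys the weak energy condition is joined, through a smooth layer inside the event horizon, to a nonrotating Kiselev core with a de Sitter center. The resulting spacetime has bounded curvature invariants, is timelike and null geodesically complete, contains no closed causal curves, and satisfies the weak energy condition everywhere. The exterior can be exactly Kerr. For a Kerr–Newman exterior with any nonzero charge, the dominant energy condition also holds everywhere. In both cases the strong energy condition fails only within an arbitrarily small fraction of the inner horizon radius. Alternatively, the core can be chosen so that the inner horizon has zero surface gravity.

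## I. Introduction

The singularity theorems restrict the matter that can remove a black hole singularity, but they do not require negative energy [1]. The static models of Bardeen [2] and Dymnikova [3] have a regular center and satisfy the weak energy condition (WEC). They escape the theorems because they possess a Cauchy horizon and violate the strong energy condition (SEC) in the interior, where a violation is unavoidable [4].

Santos [5] obtained both models from the anisotropic fluid of Kiselev [6] by letting $w$ in $p_t/\rho=(3w+1)/2$ depend on the radius. That work showed that their curvature invariants are finite, and that the WEC and SEC hold together outside a certain radius. The static problem is now well developed. There are systematic constructions obeying the WEC [7], and models obeying the dominant energy condition (DEC) everywhere [8]. There are also inner horizons of zero surface gravity, proposed as a way to avoid mass inflation [9] and recently realized with the DEC [10].

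Rotation has been an obstacle. The usual rotating models have the Gürses–Gürsey form [11] and violate the WEC [12]. Torres and Fayos [13] proved that this happens for every regular mass function with a Taylor expansion at $r=0$, and Torres [14] has extended the obstruction to a class of models with a cosmological term. Maeda [8] found a model that obeys the DEC on and outside the event horizon, but it retains a conical singularity on the ring.

Other approaches give partial results. The interpolations between Kerr and de Sitter in Ref. [15] respect the energy conditions in their outer layers. The interiors of Ref. [16] obey the WEC and SEC, but they are Gürses–Gürsey metrics in a radial variable that stops at a positive value, so they have no center. The rotating model of Ref. [17] has zero inner surface gravity but does not obey the energy conditions everywhere. We know of no previous smooth, causally complete black hole with arbitrary subextremal spin that satisfies the WEC everywhere.

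In this work we construct such black holes, and we obtain the DEC as well. The obstructions above assume that the rotation parameter keeps its value down to $r=0$. We instead remove the rotation inside the trapped region, where $r$ is a time coordinate.

Three ingredients have precedents. A spacelike transition to a de Sitter region appears in Ref. [18]. Large deformations, including conformal factors that depend on time, have been used to enforce energy conditions [19]. Our amplification of a weak source near a Cauchy horizon is modeled on mass inflation [20]. The new step is to pass from a rotating interior to a spherical core with the energy conditions holding at every point.

Section II gives the field equations for the three forms of the metric that we use. In Section III we state the result, construct the spacetime and prove its regularity. Section IV verifies the energy conditions, and Section V contains our conclusions. The signature is $(-,+,+,+)$, we set $c=G=1$, and a unit of length is fixed throughout. Densities and pressures are components of $G_{\mu\nu}=8\pi T_{\mu\nu}$.

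## II. Einstein field equations: the rotating solution and its deformations

### A. Rotating Kiselev fluid

Consider the Gürses–Gürsey line element

$$
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big]^2, \tag{1}
$$

with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2r\,m(r)$. Its Einstein tensor is diagonal in the orthonormal frame displayed in Eq. (1) [11,13]. In terms of $f=2r^2m'$,

$$
\rho=-p_r=\frac{f}{\Sigma^2},\qquad p_t=\frac{f}{\Sigma^2}-\frac{f'}{2r\Sigma}. \tag{2}
$$

Where $f>0$, define

$$
\bar w=\frac{3w+1}{2}=1-\frac{rf'}{2f}. \tag{3}
$$

For $a=0$ we have $p_t=\bar w\rho$, and Eq. (1) is the solution of Ref. [5] with $B=-g_{tt}=1-2m/r$. The Kerr–Newman metric corresponds to $f=Q^2$, or $w=1/3$.

By Eq. (2), the energy conditions hold for all $\theta$ at a given radius precisely when

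$$
\begin{aligned}
\text{WEC:}&\quad f\ge0,\quad (r^2+a^2)f'\le4rf,\\
\text{WEC and SEC:}&\quad f\ge0,\quad (r^2+a^2)f'\le2rf,\\
\text{DEC:}&\quad 0\le(r^2+a^2)f'\le4rf .
\end{aligned} \tag{4}
$$

For $a=0$ and $\rho>0$, the DEC reads $|\bar w|\le1$ and the SEC reads $\bar w\ge0$.

At a simple zero $r_h$ of $\Delta$ the metric has the usual Kruskal extension [21], for any smooth $m$. To see this, put

$$
dr^*=\frac{r^2+a^2}{\Delta}dr,\qquad \kappa=\frac{\Delta'(r_h)}{2(r_h^2+a^2)},\qquad \phi_h=\phi-\frac{at}{r_h^2+a^2},
$$

and let $U=-e^{-\kappa(t-r^*)}$ and $V=e^{\kappa(t+r^*)}$. Then $UV$ is a smooth nonvanishing multiple of $r-r_h$. The differential $dt$ enters Eq. (1) only through $(r-r_h)dt$ and $\Delta(dt^2-dr^{*2})$, both of which are smooth in $(U,V)$. The map $(U,V)\mapsto(-U,-V)$ is an isometry that reverses the time orientation.

### B. A conformal factor depending on time

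Let $g=-N^2d\tau^2+h$, where $h$ is a Riemannian metric on the slices of constant $\tau$. Put $\tilde g=e^{-2\psi(\tau)}g$ and $H=\dot\psi$, with a dot denoting $d/d\tau$. The conformal transformation law is

$$
\tilde G=G+2\nabla\nabla\psi+2\,d\psi\otimes d\psi+(|\nabla\psi|^2-2\Box\psi)\,g .
$$

In a $g$-orthonormal frame with $e^0=N\,d\tau$ it becomes

$$
N^2(\tilde G-G)=\operatorname{diag}\big(3H^2,\,2\dot H-H^2,\,2\dot H-H^2,\,2\dot H-H^2\big)+HA, \tag{5}
$$

where $A=2N^2(\nabla\nabla\tau-g\,\Box\tau)$ does not depend on $\psi$. The Christoffel symbols $\Gamma^\tau_{\mu\nu}$ give

$$
N^2(\nabla\nabla\tau)_{00}=-\partial_\tau\ln N,\quad N^2(\nabla\nabla\tau)_{0i}=-e_i(N),\quad N^2(\nabla\nabla\tau)_{ij}=-\tfrac12(\partial_\tau h)_{ij}. \tag{6}
$$

We write $\|T\|$ for the square root of the sum of the squared frame components of $T$. This norm depends only on $e^0$. The energy conditions for $\tilde g$ can be tested on the covariant tensor $\tilde G$ using $g$, since causal cones and trace reversal are conformally invariant.

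### C. Spherical trapped regions

For the metric

$$
ds^2=-\frac{dx^2}{F(x)}+F(x)\,dt^2+R(x)^2d\Omega^2,\qquad F>0, \tag{7}
$$

the field equations are

$$
\rho=\frac{1+FR_x^2}{R^2}+\frac{F_xR_x}{R},\qquad
p_1=-\rho-\frac{2FR_{xx}}{R},\qquad
p_t=-\frac{F_{xx}}2-\frac{F_xR_x+FR_{xx}}{R}.
$$

Introduce $D=x\,d/dx$ and

$$
\gamma=D\ln R,\qquad \beta=\tfrac12D\ln F,\qquad \sigma=\beta+\gamma .
$$

The Einstein tensor is then $R^{-2}\operatorname{diag}(1,-1,0,0)+Fx^{-2}\operatorname{diag}(\hat\rho,\hat p_1,\hat p_t,\hat p_t)$, with

$$
\begin{aligned}
\hat\rho+\hat p_1&=2\gamma(1-\gamma)-2D\gamma, &\qquad \hat\rho-\hat p_1&=2\gamma(2\sigma-1)+2D\gamma,\\
\hat\rho+\hat p_t&=\sigma-2\beta^2-D\sigma, &\qquad \hat\rho-\hat p_t&=\sigma(2\sigma-1)+D\sigma,
\end{aligned} \tag{8}
$$

$$
\hat\rho+\hat p_1+2\hat p_t=4\gamma(1-\gamma)-2\beta(2\sigma-1)-2D\gamma-2D\sigma . \tag{9}
$$

## III. Regular black holes from a varying equation of state parameter

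We call the metric (1), with $m$ smooth on $r>r_0\ge0$, a *seed* if:

- $m$, $rm'$ and $r^2m''$ are bounded as $r\to\infty$;
- $\Delta$ has exactly one zero $r_+$ in $(r_0,\infty)$, and this zero is simple;
- the WEC holds on $r>r_0$.

The radius $r_0$ may be arbitrarily close to $r_+$. Every Kerr–Newman metric with $a^2+Q^2<M^2$ is a seed that satisfies the DEC and SEC. The rotating versions of the two solutions of Ref. [5] are seeds that satisfy the SEC whenever their outer horizon is simple and lies where $\bar w>1$.

**Theorem.** *Fix a seed, a radius $r_1\in(r_0,r_+)$ and a number $\epsilon\in(0,1)$. There is a smooth spacetime that contains the region $r\ge r_1$ of the Kruskal extension of the seed, to which $\partial_t$ and $\partial_\phi$ extend as Killing fields, with the following properties.*

*(i) All timelike and null geodesics are complete. There are no closed causal curves, and every polynomial invariant of the Riemann tensor is bounded.*

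*(ii) The source is an anisotropic fluid (Hawking–Ellis type I) that satisfies the WEC everywhere. Beyond a transition layer, the metric is a spherical Kiselev core with one inner horizon $r_-$ and an exactly de Sitter center.*

*(iii) If the seed satisfies the DEC and is not vacuum, the DEC holds everywhere. If the seed is Kerr, the DEC holds outside the layer $r_1-\epsilon<r<r_1$ and its time reverse, in which the density and pressures are smaller than $\epsilon$.*

*(iv) If the seed satisfies the SEC, the SEC holds everywhere except in the static regions $r<\epsilon r_-$ of the core.*

*With a different core, (i)–(iii) remain true and the inner horizon has zero surface gravity.*

We build the core first, then the layer, and then the whole spacetime. The energy conditions are verified in Section IV.

### A. The Kiselev core

In this subsection $a=0$, $D=r\,d/dr$ and $\mu=r^2\rho=2m'$, so that

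$$
\bar w=-\tfrac12D\ln\mu,\qquad B=1-\frac1r\int_0^r\mu\,dr .
$$

Both cores below have $B=1-\mu_0$ at large $r$, with a constant $\mu_0\in(1,2]$. This is the Kiselev solution with $w=-1/3$ and no mass term, and its spheres are trapped.

**First core.** Choose a smooth $\eta>0$ on $r>0$ with $0\le D\ln\eta\le2$, proportional to $r^2$ near the origin and equal to $1$ for $r\ge1$. Choose a smooth nonincreasing $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $d=\int_0^1(1-\eta)\,dr\in(0,1)$ and $z=\int_0^\infty\zeta\,dr>1$. For $\ell>1$, define

$$
\mu=\mu_0\,\eta(r)\,[1+\alpha\,\zeta(r/\ell)],\qquad \alpha=\frac{d}{z\ell-d}. \tag{10}
$$

This value of $\alpha$ gives $\int_0^{2\ell}(\mu-\mu_0)\,dr=0$, so $B=1-\mu_0$ for $r\ge2\ell$. Near the origin the metric is de Sitter.

The function $-r^2B'=r\mu-2m$ has derivative $r\mu'$. It therefore starts at zero, is nondecreasing on $[0,1]$, is nonincreasing afterwards, and vanishes for $r\ge2\ell$. Hence $B$ is nonincreasing. On $[1,\ell]$,

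$$
B=1-\mu_1\left(1-\frac dr\right),\qquad \mu_1=\mu_0(1+\alpha).
$$

Fix $\mu_0$ so close to $1$ that $d\mu_0/(\mu_0-1)>1/\epsilon$. For large $\ell$, the only zero of $B$ is then the simple zero

$$
r_-=\frac{d\,\mu_1}{\mu_1-1}\in(1/\epsilon,\ \ell). \tag{11}
$$

**Second core.** Write $c=1-B$ and $y=1+D\ln c$. Then $\mu=cy$ and

$$
2\bar w=1-y-\frac{Dy}{y}. \tag{12}
$$

Take $y=3$ for $r\le1$, which gives a de Sitter center. Let $y$ decrease smoothly to $1$, with $-2\le Dy\le0$, reaching that value before $\ln r=2$. Normalize $c=1/2$ at $\ln r=2$.

For $\ln r\ge2$ put $c=c_0\big((\ln r-2)/\ell\big)$. Here $c_0$ is smooth and nondecreasing, equals $1/2$ near $0$ and $\mu_0$ on $[1,\infty)$, and $c_0-1$ has a single zero, of order three. Thus $B$ has one zero $r_-$, and the surface gravity there vanishes.

Replacing $B(r)$ by $B(r/r_K)$, with $r_K$ constant, preserves the form of the equation of state. Either core can therefore be made as small as we need.

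### B. The transition layer

A *switch* will mean a smooth nondecreasing function that equals $0$ near the beginning of a given interval and $1$ near its end.

**Step 1: preparing the fluid.** We change $f$ on a short interval $[r_2,r_1]$, with $r_2>r_1-\epsilon$, and recover $m$ by integration. The WEC says that $f/(r^2+a^2)^2$ is nonincreasing. There are two cases.

- If $f(r_1)>0$, use a switch to interpolate the logarithmic derivative $f'/f$ between its given value and $r/(r^2+a^2)$. For $r_2$ close to $r_1$, $\Delta$ stays negative.
- If $f(r_1)=0$, then $f=0$ for all $r\ge r_1$. Continue it by $f=\lambda_0e^{-1/(r_1-r)}$, and make the same interpolation on the inner half of $[r_2,r_1]$. On this interval $f$ is proportional to $\lambda_0$. For small $\lambda_0>0$, $\Delta$ stays negative and the quantities (2) are smaller than $\epsilon$.

In both cases, for $r\le r_2$,

$$
f=f_0\sqrt{r^2+a^2},\qquad f_0>0,\qquad \frac{p_t}{\rho}=1-\frac{\Sigma}{2(r^2+a^2)}\in\left[\tfrac12,1\right). \tag{13}
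$$

Since $\int_0 f\,r^{-2}dr$ diverges, $m$ is negative at small $r$, and $\Delta$ is positive there. Let $r_c>0$ be the largest zero of $\Delta$ below $r_2$.

This zero is simple. Indeed, put $q=r^2(\Delta/r)'=r^2-a^2-f$. If $q(r_c)=0$, then $f(r_c)\le r_c^2+a^2$, so $q'=2r-rf/(r^2+a^2)$ is positive at $r_c$. Then $\Delta$ would be positive just above $r_c$, a contradiction. The final spacetime will leave this metric before $r_c$ is reached.

**Step 2: amplifying a small deformation.** On $r_c<r\le r_2$ put $X=\sqrt{-\Delta}$ and $d\tau=-dr/X$. The metric has the form used in Section II B, with $N^2=\Sigma$ and $h=\sum_i(e^i)^2$, where

$$
e^1=\frac{X}{\sqrt\Sigma}(dt-a\sin^2\theta\,d\phi),\quad e^2=\sqrt\Sigma\,d\theta,\quad e^3=\frac{\sin\theta}{\sqrt\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big].
$$

Because $r_c$ is a simple zero, it corresponds to a finite time $\tau_c$, and

$$
k=-\frac{\dot X}{X}=-\frac{\Delta'}{2X}\longrightarrow+\infty\quad\text{as }\tau\to\tau_c .
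$$

Differentiating the frame gives

$$
\partial_\tau e^1=\Big(\frac{Xr}{\Sigma}-k\Big)e^1,\qquad
\partial_\tau e^2=-\frac{Xr}{\Sigma}e^2,\qquad
\partial_\tau e^3=-\frac{Xr}{\Sigma}e^3-\frac{2ar\sin\theta}{\Sigma}e^1 .
$$

By Eq. (6), $N^2\nabla\nabla\tau$ equals $k\,e^1\otimes e^1$ plus terms that are bounded up to $r_c$. Hence there is a constant $C>0$ such that

$$
A=2k\operatorname{diag}(1,0,-1,-1)+Y,\qquad \|Y\|\le C . \tag{14}
$$

The estimate extends to the axis by continuity.

Fix $\tau_0<\tau_1<\tau_c$ in this region such that $k\ge3C$ on $[\tau_0,\tau_c)$. The Bernoulli equation

$$
\dot H=H^2+(k-C)H \tag{15}
$$

has the positive solutions

$$
H_\lambda(\tau)=\frac{e^{-C\tau}}{X(\tau)}\left[\frac1\lambda-\int_{\tau_0}^{\tau}\frac{e^{-C\tau'}}{X(\tau')}\,d\tau'\right]^{-1},\qquad\lambda>0 . \tag{16}
$$

The integral diverges as $\tau\to\tau_c$, because $d\tau/X=|dr/\Delta|$. Thus **however small $\lambda$ is, $H_\lambda$ blows up at a time $\tau_b<\tau_c$.** On the other hand, $H_\lambda$ and $\dot H_\lambda$ tend uniformly to zero on $[\tau_0,\tau_1]$ as $\lambda\to0$.

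Take $H=\chi H_\lambda$, with $\chi$ a switch on $[\tau_0,\tau_1]$, and set $\psi=\int_{\tau_0}^\tau H\,d\tau$. By Eq. (13), the minimum $2\delta$ of $\rho-p_t$ over $\tau_0\le\tau\le\tau_1$ is positive. Fix $\lambda$ so small that $\tau_b>\tau_1$ and

$$
\|\tilde G-G\|\le\delta\qquad\text{for }\tau_0\le\tau\le\tau_1 . \tag{17}
$$

**Step 3: removing the rotation.** The time $\tau_b$ is now fixed. Choose $\tau_3\in(\tau_b,\tau_c)$ and a switch $\chi_1$ on $[\tau_b,\tau_3]$. Replace the metric $g$, before rescaling, by

$$
(1-\chi_1)\,g+\chi_1\,(-d\tau^2+dt^2+d\Omega^2). \tag{18}
$$

This is again of the form $-N^2d\tau^2+h$, and it is invariant under $\partial_t$ and $\partial_\phi$. The set $[\tau_1,\tau_3]\times S^2$ is compact. Hence the tensors $G$ and $A$ of the metric (18) satisfy

$$
\|N^2G\|+\|A\|\le C_1\qquad\text{for }\tau_1\le\tau\le\tau_3, \tag{19}
$$

with a constant $C_1>0$.

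Only now choose $\tau_2\in(\tau_1,\tau_b)$, so close to $\tau_b$ that

$$
H_\lambda(\tau_2)\ge\max\Big\{1,\ 4C_1,\ 2\max_{[\tau_1,\tau_b]}|k-C|\Big\}.
$$

Let $\chi_2$ be a switch on $[\tau_2,\tau_b]$. For $\tau\ge\tau_2$, continue $H$ by

$$
\dot H=(1-\chi_2)\big[H^2+(k-C)H\big]+2C_1\chi_2H . \tag{20}
$$

The solution increases, and until $\tau_b$ the bracket lies between $H^2/2\ge2C_1H$ and $3H^2/2$. By comparison, $H\le H_\lambda$ until the switch is complete, which happens before $\tau_b$. Afterwards $H$ grows only exponentially. It is therefore finite, and

$$
H\ge\max\{1,4C_1\},\qquad 2C_1H\le\dot H\le\tfrac32H^2\qquad\text{for }\tau_2\le\tau\le\tau_3 . \tag{21}
$$

Finally, on an interval $[\tau_3,\tau_4]$, multiply the right side of Eq. (20) by one minus a switch. Then $H$ reaches a constant value $H_0\ge1$. The physical metric throughout this step is $e^{-2\psi}$ times (18).

**Step 4: returning to a Kiselev fluid.** For $\tau\ge\tau_4$ put $R=e^{-\psi}$ and $x=R^2/(2H_0)$. Then $dx=-R^2d\tau$, and the physical metric is (7) with $F=R^2$. Thus $\gamma=1/2$ and $\sigma=1$.

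As $x$ decreases, we prescribe smooth functions $\gamma$ and $\sigma$ on three successive finite intervals of $\ln x$:

1. Keep $\sigma=1$ and raise $\gamma$ to $3/4$, with $-1/2\le D\gamma\le0$.
2. Keep $\gamma=3/4$. Let $\sigma$ leave $1$ and return to it, with $1\le\sigma\le21/20$ and $|D\sigma|\le1/25$.
3. Keep $\sigma=1$ and raise $\gamma$ to $1$, with $-1/2\le D\gamma\le0$.

The quantity $I=FR_x^2$ starts at $H_0^2$ and obeys $D\ln I=2(\sigma-1)+2D\ln\gamma$. Its final value is

$$
I_f=4H_0^2\exp\Big[-2\int(\sigma-1)\,\frac{dx}{x}\Big], \tag{22}
$$

where the integral is taken in the direction of increasing $x$. By varying the second stage, this integral can be given any nonnegative value. We choose it so that $I_f=\mu_0-1$.

After the third stage, $R$ is proportional to $x$ and $F$ is constant. With $r=R$ and a constant rescaling of $t$, the metric is

$$
ds^2=-\frac{dr^2}{\mu_0-1}+(\mu_0-1)\,dt^2+r^2d\Omega^2 . \tag{23}
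$$

This is the outer part of both cores. A sufficiently small core agrees with the layer on an open interval of $r$, so the two join smoothly.

### C. Global structure and regularity

Extend the core through $r_-$. The extension consists of a contracting region $r>r_-$, two static regions with regular centers, and an expanding region $r_-<r<\infty$. For the first core this is the Kruskal extension. For the second, the four blocks are joined by Eddington–Finkelstein charts, with no bifurcation sphere [22].

Let $\mathcal K$ be the region $r\ge r_1$ of the Kruskal extension of the seed. Attach the layer $\mathcal L_+$ to its future boundary. Attach the core to $\mathcal L_+$ along a slice of its contracting region, discarding the past of that slice, and call the remainder $\mathcal C_+$. Use the isometry $(U,V)\mapsto(-U,-V)$ to attach time-reversed copies to the past of $\mathcal K$. The spacetime is

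$$
\mathcal C_-\cup\mathcal L_-\cup\mathcal K\cup\mathcal L_+\cup\mathcal C_+ . \tag{24}
$$

The interfaces are spacelike, so a future-directed causal curve visits the five pieces only in this order. Both Killing fields extend to all the pieces.

**Curvature.** Each invariant is a continuous function of a radial or time coordinate and of $\theta$. It tends to zero as $r\to\infty$, both in the seed and in the metric (23). The remaining range of these variables is compact, so the invariant is bounded.

**Causality.** A closed causal curve would lie in a single piece. A layer has a time function, so it contains none. In $\mathcal K$ and $\mathcal C_\pm$, the horizons are null hypersurfaces that can be crossed in only one direction, and their generators are not closed.

It remains to examine the blocks between horizons. Where $\Delta<0$, $r$ is a time function. Where $\Delta>0$, $t$ is a time function, because

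$$
g^{tt}=-\frac{(r^2+a^2)^2-\Delta a^2\sin^2\theta}{\Delta\Sigma}<0 .
$$

In the exterior this follows from $m\ge m(r_+)>0$, which gives $\Delta<r^2+a^2$. In the core it follows from $a=0$.

**Completeness.** By time symmetry, it suffices to consider a future-directed causal geodesic with finite affine range $[0,s_0)$. We show that it converges to a point. A geodesic with an endpoint can be extended [23], so this proves completeness.

The geodesic eventually stays in one piece. In a layer the metric is $-N^2d\tau^2+h$, with a time coordinate in a compact interval and with $N^{-2}h$ uniformly equivalent to $dt^2+d\Omega^2$. Causal curves have bounded coordinate speed there, so they converge.

In the other pieces the metric has the form (1), and the geodesic equations separate as in the Kerr–Newman case [21]. Let $E$, $L$ and $K$ be the energy, the axial angular momentum and Carter's constant. Let $-n\le0$ be the squared norm of the tangent, and put $P=E(r^2+a^2)-aL$. With a dot now denoting $d/ds$,

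$$
\begin{aligned}
\Sigma^2\dot r^2&=P^2-\Delta(K+nr^2),\\
\Sigma^2\dot\theta^2+\Big(\frac{L}{\sin\theta}-aE\sin\theta\Big)^2&=K-na^2\cos^2\theta,\\
\Sigma\dot t&=(r^2+a^2)\frac P\Delta+a(L-aE\sin^2\theta),\\
\Sigma\dot\phi&=a\frac P\Delta+\frac{L}{\sin^2\theta}-aE .
\end{aligned} \tag{25}
$$

The first two equations show that $K\ge0$ and that $\dot r$ is bounded. Hence $r$ has a finite limit $r_e$. If $r_e=0$, then $\dot t=E/B$ is bounded and the geodesic converges to a point of a regular center.

Suppose $r_e>0$. A geodesic that eventually lies in a horizon is a generator. Its affine parameter is $U$ or $V$ on a simple horizon, and the Killing parameter on the degenerate one, so it converges.

Otherwise the geodesic eventually stays in one block. By Eq. (25), $\dot t$ and the speed of $(\theta,\phi)$ on the unit sphere are bounded whenever $P/\Delta$ is bounded. Four cases remain.

- If $\Delta(r_e)\ne0$, all coordinates converge.
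- If $\Delta(r_e)=0$ and $P(r_e)\ne0$, choose the sign for which $P\pm\Sigma\dot r\to0$. Use the Eddington–Finkelstein coordinates $t\pm r^*$ and $\phi\pm\int a\,dr/\Delta$. In Eq. (25), $P/\Delta$ is then replaced by the bounded quantity
$$
\frac{P\pm\Sigma\dot r}{\Delta}=\frac{K+nr^2}{P\mp\Sigma\dot r}.
$$
The geodesic converges to a point of the horizon.
- If $P(r_e)=0$ at a simple zero of $\Delta$, then $P/\Delta$ is bounded. Hence $t$ and the angular position converge, while $U,V\to0$. The limit lies on the bifurcation sphere.
- If $P(r_e)=0$ at the triple zero, then $E=0$ and $\dot r^2=O(|r-r_e|^3)$. The horizon cannot be reached at finite $s$, so this case does not occur.

This proves part (i) of the theorem.

## IV. Energy conditions

The DEC states that $T(u,v)\ge0$ for all future causal vectors $u,v$. It implies the WEC. Each energy condition is preserved under sums of tensors. The following lemma handles the parts of the layer where the Einstein tensor is not diagonal in our frame.

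**Lemma.** *Let $T=\operatorname{diag}(\rho,p_1,p_2,p_3)+Z$ in an orthonormal frame, with $Z$ symmetric and $\|Z\|\le b$. Suppose that $\rho+p_i>2b$ for each $i$.*

*(a) Then $T(v,v)>0$ for all nonzero null $v$. Every symmetric tensor with this property is of type I.*

*(b) If $\rho+\sum_i p_i\ge4b$, then $T$ satisfies the SEC.*

*(c) If $\rho-p_i\ge2b$ for each $i$, then $T$ satisfies the DEC.*

*(d) Independently of these assumptions, if $S$ is symmetric, $S(v,v)\ge0$ for null $v$, and $\|S\|\le\delta$, then $S-\delta g$ satisfies the DEC.*

*Proof.* Write future causal vectors as $u=(1,\mathbf u)$ and $v=(1,\mathbf v)$. Then $|Z(u,v)|\le2b$.

For null $v$, the diagonal part gives $\sum_i(\rho+p_i)v_i^2>2b$. If a tensor is positive on the null cone, its quadratic form tends to $+\infty$ at infinity on the unit timelike hyperboloid. It therefore has a minimum there, and the minimizer is a timelike eigenvector. This proves (a).

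Trace reversal preserves $\|Z\|$. The trace-reversed diagonal part, evaluated on $(v,v)$, is

$$
\tfrac12(1-|\mathbf v|^2)\Big(\rho+\sum_ip_i\Big)+\sum_i(\rho+p_i)v_i^2\ge2b,
$$

which proves (b). For (c), the diagonal part evaluated on $(u,v)$ is at least $\rho-\max_i|p_i|\ge2b$.

For (d), it suffices to take $u$ and $v$ null, since every future causal vector is a sum of future null vectors. Then

$$
2S(u,v)=S(u,u)+S(v,v)-S(u-v,u-v)\ge-\delta|\mathbf u-\mathbf v|^2=2\delta\,g(u,v).\qquad\square
$$

We now go through the construction in order.

**Step 1.** Where $f>0$, each condition in Eq. (4) confines $f'/f$ to an interval that contains $r/(r^2+a^2)$. The interpolation therefore preserves every one of these conditions that the seed satisfies. For $r\le r_2$, all of them hold.

If a seed obeys the DEC, then $f$ is nondecreasing and $f/(r^2+a^2)^2$ is nonincreasing. So $f$ is either identically zero or everywhere positive, and a nonvacuum seed falls under the first case of Step 1. In the second case, the added function is positive and decreasing. The WEC and SEC then hold, and the DEC can fail only for $r_2<r<r_1$.

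**Step 2.** By Eqs. (5) and (14), the tensor $N^2(\tilde G-G)$ has the form of the lemma, with $b=CH$ and

$$
\begin{aligned}
\rho+p_1&=2\dot H+2H^2+2kH, &\qquad \rho+p_{2,3}&=2\dot H+2H^2,\\
\rho-p_1&=4H^2-2\dot H+2kH, &\qquad \rho-p_{2,3}&=4H^2-2\dot H+4kH,\\
\rho+\textstyle\sum_ip_i&=6\dot H-2kH .
\end{aligned} \tag{26}
$$

Since $\dot\chi\ge0$ and $\chi\ge\chi^2$, we have $\dot H\ge H^2+(k-C)H$ on $[\tau_0,\tau_2]$. With $k\ge3C$, this gives

$$
\rho+p_i\ge4CH,\qquad \rho+\sum_ip_i\ge6CH .
$$

Wherever $H>0$, parts (a) and (b) apply to $\tilde G-G$. The tensor $G$ obeys all the conditions here. Hence $\tilde G$ satisfies the SEC, and it is positive on the null cone and so of type I. Where $H=0$, we have $\tilde G=G$.

For the DEC on $[\tau_0,\tau_1]$, write

$$
\tilde G=(G+\delta g)+(\tilde G-G-\delta g).
$$

The first term has density $\rho-\delta$ and pressures $-(\rho-\delta)$ and $p_t+\delta$, with $\rho,p_t$ as in Eq. (13). It obeys the DEC because $0\le p_t\le\rho-2\delta$. The second term obeys the DEC by Eq. (17) and part (d).

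On $[\tau_1,\tau_2]$, Eq. (15) holds exactly. Then Eq. (26) gives

$$
\rho-p_i\ge2H^2+2CH,
$$

so part (c) applies to $\tilde G-G$, and $\tilde G$ obeys the DEC.

**Step 3.** On $[\tau_2,\tau_3]$ we apply the lemma to the whole tensor $N^2\tilde G$, taking the diagonal part from Eq. (5). By Eq. (19) and $H\ge1$, we may take $b=C_1H$. Equation (21) gives

$$
\begin{aligned}
\rho+p&=2\dot H+2H^2>2b,\\
\rho-p&=4H^2-2\dot H\ge H^2\ge4b,\\
\rho+3p&=6\dot H\ge12b .
\end{aligned}
$$

Thus the source is of type I and obeys the DEC and SEC.

For $\tau\ge\tau_3$ the metric (18) is a product, so $A=0$ and $G=\operatorname{diag}(1,-1,0,0)$. This tensor obeys all the conditions. So does the remaining term in Eq. (5), because $0\le\dot H\le3H^2/2$. Their sum is diagonal.

**Step 4.** The term $R^{-2}\operatorname{diag}(1,-1,0,0)$ obeys all the conditions, so only Eqs. (8) and (9) need checking. Throughout this step $1/2\le\gamma\le1$, $0\le\beta\le1/2$ and $\sigma\ge1$. The bounds on $D\gamma$ and $D\sigma$ then give

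$$
\hat\rho\pm\hat p_1\ge0,\qquad \hat\rho+\hat p_t\ge\tfrac12-\tfrac1{25},\qquad \hat\rho-\hat p_t\ge1-\tfrac1{25},
$$

which is the DEC. In the first and third stages, the right side of Eq. (9) equals

$$
2(1-\gamma)(2\gamma-1)-2D\gamma\ge0 .
$$

In the second stage it is at least

$$
\frac34-2\cdot\frac3{10}\cdot\frac{11}{10}-\frac2{25}=\frac1{100}.
$$

Hence the SEC holds as well.

**The core.** For the first core, Eq. (10) gives $-1\le\bar w\le0$ on $r\le1$, and $\bar w=0$ on $[1,\ell]$ and beyond $2\ell$. On $[\ell,2\ell]$,

$$
0\le\bar w\le\alpha\max|\zeta'|\le1
$$

for large $\ell$. The DEC holds everywhere. The SEC fails only for $r<1$, and $1<\epsilon r_-$ by Eq. (11). This ratio of radii is unchanged by rescaling.

For the second core, consider first $\ln r\le2$. In Eq. (12) we have $1-y\in[-2,0]$ and $-Dy/y\in[0,2]$, so $|\bar w|\le1$. For $\ln r\ge2$, both $y-1$ and $Dy$ are $O(1/\ell)$, so $|\bar w|\le1$ for large $\ell$. The DEC again holds everywhere.

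The inequalities extend to the axis, the horizons and the centers by continuity. The timelike plane on which $p_r=-\rho$ extends smoothly to the horizons, so the source is of type I there too. This completes the proof of the theorem. $\square$

Two restrictions in the theorem have simple explanations.

First, under the DEC, a stress-energy tensor that vanishes on a spacelike slice vanishes in its domain of dependence [1, Sec. 4.3]. Hence no construction that introduces matter in the domain of dependence of a Kerr slice can obey the DEC everywhere. Part (iii) shows that the necessary violation can be arbitrarily thin and weak, and that any nonzero charge removes it.

Second, a Kiselev core cannot have both property (iv) and zero inner surface gravity. For $a=0$ the SEC requires $(r^2B')'\ge0$. Together with $B(r_-)=B'(r_-)=0$, this would give $B\ge0$ just outside $r_-$, where the spheres are trapped. For a triple horizon this was noted in Ref. [10].

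## V. Concluding remarks

We have extended the regular black holes of Ref. [5] to every subextremal rotation, with energy conditions that hold globally. The results of Refs. [13,14] do not apply, because the layer absorbs the angular momentum and the core has no ring. The singularity theorems do not apply either: the spacetime has a Cauchy horizon, and the SEC fails near the centers.

The result is an existence theorem. As in Ref. [5], the matter is defined by the field equations, and we give no Lagrangian, formation mechanism or proof of stability. The constants are not optimized, and the curvature of the core, although bounded, may greatly exceed that of the event horizon. Extremal seeds and spacelike geodesics are not treated. We also leave open whether an exactly vacuum Kerr exterior admits a regular completion, beyond its own Cauchy horizon, that obeys the DEC.

The main results are the following.

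- **Kerr exterior.** For every $|a|<M$, the exact Kerr exterior belongs to a smooth, causal, causally geodesically complete black hole that obeys the WEC everywhere.
- **Dominant energy condition.** For $Q\neq0$ and $a^2+Q^2<M^2$, the Kerr–Newman exterior has such a completion that obeys the DEC everywhere. The same is true of every nonvacuum Kiselev seed that obeys the DEC.
- **Strong energy condition.** For seeds that obey the SEC, it can be maintained through the whole trapped region, across the inner horizon and down to any prescribed fraction of $r_-$.
- **Inner horizon.** Alternatively, the inner surface gravity can be set to zero at every subextremal spin, with the same conclusions for the WEC and DEC.
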